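\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\qc}{q_{\mathsf C}}
\newcommand{\qh}{q_{\mathsf H}}
\newcommand{\qs}{q_{\mathsf S}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\LL}{\mathcal L}

\title[The Wolff type integral equation]{Existence of solutions and the critical exponent for the Wolff type integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive continuous solutions to the equation
\[
u(x)=\int_0^\infty\Big(t^{\beta\gamma-n}\int_{B_t(x)}u^q\Big)^{\frac1{\gamma-1}}\frac{dt}t
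\]
in $\R^n$, where $\beta>0$ and $1<\gamma<n/\beta$. For all such parameters, we show that solutions exist when $q$ is large, and that there is a least exponent $q_*$ admitting a solution, which is larger than the Serrin exponent. For $\gamma$ near $2$, we prove that a solution exists if and only if $q\ge q_*$, that an integrable solution exists if and only if $q=q_*$, and that the solution at $q_*$ is unique up to translations and dilations. Finally, for $\gamma\ne2$ near $2$, we show that $q_*$ lies strictly between the two exponents predicted by scaling,
\[
\frac{(n+\beta\gamma)(\gamma-1)}{n-\beta\gamma}\quad\text{and}\quad\frac{n\gamma}{n-\beta\gamma}-1.
\]
This disproves a conjecture of Villavert.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integral equation
\begin{equation}\label{main}
u=W_{\beta,\gamma}(u^q)
\end{equation}
in $\R^n$, with $n\ge1$, $q>0$, $\beta>0$ and $1<\gamma<n/\beta$. Here
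\[
W_{\beta,\gamma}f(x)=\int_0^\infty\Big(t^{\beta\gamma-n}\int_{B_t(x)}f\Big)^{\frac1{\gamma-1}}\frac{dt}t
\]
is the Wolff potential of $f\ge0$; see \cite{HW83}. For $\gamma=2$ it is a multiple of the Riesz potential of order $2\beta$, and \eqref{main} is the integral form of the Lane--Emden equation. For $\gamma\ne2$ the potential is nonlinear. It gives two-sided pointwise bounds for the $\gamma$-Laplace and $k$-Hessian equations, which makes \eqref{main} a model for these equations with a power source; see \cite{KM94,Lab02,PV08}.

By a \textbf{solution} to \eqref{main} we mean a positive continuous function satisfying the equation at every point. Nothing is assumed at infinity. If $q>\gamma-1$, the equation is invariant under translations and under the dilations $u\mapsto\lambda^\theta u(\lambda\,\cdot)$, where
\[
\theta:=\frac{\beta\gamma}{q-\gamma+1}.
\]
A solution is an \textbf{integrable solution} if it belongs to the scale invariant space $L^{n/\theta}(\R^n)$. Three exponents are attached to \eqref{main}, of Serrin, Hardy--Littlewood--Sobolev and Sobolev type respectively:
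\[
\qc=\frac{n(\gamma-1)}{n-\beta\gamma},\qquad
\qh=\frac{(n+\beta\gamma)(\gamma-1)}{n-\beta\gamma},\qquad
\qs=\frac{n\gamma}{n-\beta\gamma}-1.
\]
As noted in \cite{LL16}, dilations preserve $\int u^{q+\gamma-1}$ exactly when $q=\qh$, and they preserve $\int u^{q+1}$ exactly when $q=\qs$. These two exponents agree only for $\gamma=2$.

We first recall the case $\gamma=2$. There is no solution for $q<\qs$, and the solutions for $q=\qs$ are the functions found by Lieb \cite{Lie83}; see Chen, Li and Ou \cite{CLO06} and Y.Y.~Li \cite{Li04}. For existence above $\qs$, see for instance \cite{LL16,NY22} when $\beta$ is an integer and \cite{ACD19} when $\beta<1$. The exponent $\qs$, with $\beta=1$, is also the threshold for $-\Delta_\gamma u=u^q$, by the work of Serrin and Zou \cite{SZ02}.

Much less is known about \eqref{main} for $\gamma\ne2$, since neither a variational structure nor a Kelvin transform is available. There is no solution for $q\le\qc$; see \cite{PV08,LL16}. Lei and Li \cite{LL16} showed that this range is optimal if the right hand side may be multiplied by a coefficient bounded between two positive constants. They choose $u$ first and then define the coefficient, so their construction does not apply to \eqref{main}. Another line of work treats the system
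\begin{equation}\label{system}
u=W_{\beta,\gamma}(v^q),\qquad v=W_{\beta,\gamma}(u^r)
\end{equation}
with $1<\gamma\le2$, in the so-called critical case
\begin{equation}\label{curve}
\frac1{q+\gamma-1}+\frac1{r+\gamma-1}=\frac{n-\beta\gamma}{n(\gamma-1)}.
\end{equation}
For $r=q$ this condition reads $q=\qh$. Chen and Li \cite{CL11} proved that integrable solutions are radial, Ma, Chen and Li \cite{MCL11} proved that they are Lipschitz continuous, and Lei \cite{Lei11} found their decay rates. These results assume that a solution is given. We are not aware of any earlier construction of a solution to \eqref{main} with $\gamma\ne2$.

Villavert \cite[Section 1]{Vil16} conjectured that \eqref{curve} plays the same role as for $\gamma=2$: integrable solutions should exist if and only if \eqref{curve} holds, and there should be no bounded decaying solution in the subcritical case. For \eqref{main}, this predicts that the critical exponent is $\qh$.

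Our first result settles the existence of solutions for all admissible $\beta$ and $\gamma$. It also extends the non-existence range beyond $\qc$.

\begin{theorem}[existence and non-existence]\label{thm1}
Let $n\ge1$, $\beta>0$ and $1<\gamma<n/\beta$. There are numbers $q_*$ and $q_1$, with $\qc<q_*\le q_1<\infty$, such that \eqref{main} has
\begin{itemize}
\item no solution if $0<q<q_*$;
\item a bounded solution if $q=q_*$;
\item a bounded, radial, non-increasing solution for every $q\ge q_1$.
\end{itemize}
If $\gamma\ge2$, one can take $q_1=\dfrac{2n(\gamma-1)}{n-\beta\gamma}-1$.
\end{theorem}

Thus $q_*$ is the least exponent for which \eqref{main} is solvable. From now on $n$ and $\beta$ are fixed, and $q_*$, $\qh$, $\qs$ are regarded as functions of $\gamma$. For $\gamma$ near $2$ we determine the solvability for every $q$.

\begin{theorem}[sharp threshold]\label{thm2}
Let $0<2\beta<n$. There is $\delta>0$ such that the following hold for $|\gamma-2|<\delta$.
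\begin{itemize}
\item[(a)] The equation \eqref{main} has a solution if and only if $q\ge q_*$.
\item[(b)] For $q=q_*$ the solution is unique up to translations and dilations. It is radial and non-increasing about some point, and $|x|^{\frac{n-\beta\gamma}{\gamma-1}}u(x)$ has a finite positive limit at infinity.
\item[(c)] An integrable solution exists if and only if $q=q_*$.
\end{itemize}
\end{theorem}

The picture is therefore the same as for $\gamma=2$. The threshold, however, is neither of the exponents suggested by scaling.

\begin{theorem}[position of the critical exponent]\label{thm3}
Let $0<2\beta<n$. Then $q_*(2)=\qh(2)=\qs(2)$, the function $q_*$ is differentiable at $\gamma=2$, and
\[
\qs'(2)<q_*'(2)<\qh'(2).
\]
In particular, for some $\delta>0$,
\[
\qh<q_*<\qs\quad\text{if }\ 2-\delta<\gamma<2,\qquad
\qs<q_*<\qh\quad\text{if }\ 2<\gamma<2+\delta.
\]
\end{theorem}

Taking $v=u$ and $r=q=q_*$, we obtain integrable solutions to \eqref{system} off the curve \eqref{curve}. Hence Villavert's conjecture fails in every dimension, on both sides of $\gamma=2$. For $\gamma$ slightly below $2$, the equation \eqref{main} with $q=\qh$, which is the scalar case of the critical system above, has no solution at all. For $\gamma$ slightly above $2$, there is a bounded decaying solution with $q<\qh$. We stress that Theorems \ref{thm2} and \ref{thm3} are proved only for $\gamma$ near $2$, and that $\delta$ is not explicit.

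Let us describe the proofs. For existence, we solve a problem on balls, exclude one alternative by an argument of Pohozaev type, and pass to the limit. Schemes of this kind were used for linear operators by Ao et al.\ \cite{ACD19} and by Ng\^o and Ye \cite{NY22}. As in \cite{NY22}, a universal bound for $\int_{B_R}u^q$ removes the contribution from infinity. Near $\gamma=2$, we construct one integrable solution and compare all other solutions with it. The sign of $q-q_*$ is decided by the mass which a solution has in excess of, or lacks from, this reference solution. The inequality $q_*'(2)<\qh'(2)$ comes from the monotonicity of an entropy, which we prove by the maximum principle in hyperbolic space.

The sections are arranged in the following order.
\tableofcontents

\section{Preliminaries}

We write $B_R=B_R(0)$, $B_\infty=\R^n$, $\jx=(1+|x|^2)^{1/2}$, and
\[
s=\frac1{\gamma-1},\qquad\sigma=\frac{n-\beta\gamma}{\gamma-1},\qquad G_f(x,t)=\int_{B_t(x)}f.
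\]
The Wolff potential, denoted from now on by $W_\gamma$ or $W$, and its tails are
\[
Wf(x)=\int_0^\infty G_f(x,t)^s\,\frac{dt}{t^{\sigma+1}},\qquad
T_\rho f(x)=\int_\rho^\infty G_f(x,t)^s\,\frac{dt}{t^{\sigma+1}}.
\]
Note that $0<\sigma<ns$ and $\qc=n/\sigma$. If $qs>1$, then $(n-\theta q)s=\sigma-\theta$. Along a sequence $(\gamma_k,q_k)$ we write $s_k,\sigma_k,\theta_k,W_k$. The constants in $\lesssim$ and $\asymp$ never depend on $k$.

We call a function \emph{RD} if it is radial and non-increasing. If $f$ is RD, so are $G_f(\cdot,t)$ and $Wf$. The inclusions $B_R\subset B_t(x)$ for $t\ge R+|x|$ and $B_t(x)\subset B_{t+|x-x'|}(x')$ give
\begin{gather}
Wf(x)\ge\frac1\sigma\Big(\int_{B_R}f\Big)^s(R+|x|)^{-\sigma},\label{lower}\\
T_\rho f(x)\le\Big(1+\frac{|x-x'|}\rho\Big)^{\sigma+1}T_\rho f(x').\label{shift}
\end{gather}
The first lemma is essentially known; see \cite{PV08,LL16}.

\begin{lemma}\label{lem:mass}
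Let $qs>1$. If $0\le u\in C(\overline B_R)$ and $u\ge W(u^q\one_{B_R})$ in $B_R$, then
\[
\int_{B_R}u^q\le CR^{n-\theta q},
\]
where $C$ is independent of $u$ and $R$, and locally uniform in $(\gamma,q)$. Moreover, \eqref{main} has no solution for $0<q\le\qc$.
\end{lemma}

\begin{proof}
Put $M=\int_{B_R}u^q$. By \eqref{lower} we have $M\gtrsim R^{n-\sigma q}M^{qs}$, which gives the estimate. Now let $u$ solve \eqref{main} and let $R\to\infty$. The last inequality is impossible if $qs=1$. If $qs<1$, it gives $M\gtrsim R^n$, hence $W(u^q)=\infty$. If $1/s<q\le\qc$, then $\theta q\ge n$, so $u^q\in L^1(\R^n)$. This contradicts $u^q\gtrsim\jx^{-\sigma q}$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\gamma_k\to\gamma\in(1,n/\beta)$, and let $f_k\ge0$ satisfy $G_{f_k}(0,t)^{s_k}\lesssim t^{\sigma_k-\e}$ for all $t\ge1$ and some $\e>0$. Let $\Omega$ be open, and assume that $\limsup_k\|f_k\|_{L^\infty(K)}<\infty$ for each compact $K\subset\Omega$. Then a subsequence of $W_kf_k$ converges locally uniformly in $\Omega$ to a continuous function. If in addition $f_k\to f$ in $L^1_{\rm loc}(\R^n)$, then the whole sequence converges to $W_\gamma f$.
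\end{lemma}

\begin{proof}
On $K$, for large $k$, we have $0\le W_kf_k-T_\rho f_k\lesssim\rho^{ns_k-\sigma_k}$ for small $\rho$, and $T_Rf_k\lesssim R^{-\e}$ for large $R$. For fixed $\rho$, the functions $T_\rho f_k$ are uniformly bounded on $K$, and uniformly Lipschitz by \eqref{shift}. The Arzel\`a--Ascoli theorem gives the first claim. The second follows by dominated convergence on $\rho<t<R$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\gamma_k\to\gamma\in(1,n/\beta)$ and $0\le f_k\lesssim\jx^{-n-\e}$ for some $\e>0$. Then
\[
\jx^{\sigma_k}W_kf_k(x)-\sigma_k^{-1}\|f_k\|_{L^1}^{s_k}\to0\quad\text{as }|x|\to\infty,
\]
uniformly in $k$. If in addition $f_k\to f$ in $L^1$, then $\jx^{\sigma_k}W_kf_k\to\jx^\sigma W_\gamma f$ uniformly in $\R^n$.
\end{lemma}

\begin{proof}
Fix $0<d<1/2$ and drop the index $k$. For $t<|x|/2$ we have $G_f\lesssim t^n|x|^{-n-\e}$. For $|x|/2<t<(1-d)|x|$ we have $G_f\lesssim(d|x|)^{-\e}$. For $t>(1+d)|x|$ we have $0\le\|f\|_{L^1}-G_f\lesssim(d|x|)^{-\e}$. The remaining values of $t$ contribute $O(d)|x|^{-\sigma}$ to $Wf(x)$. Letting $|x|\to\infty$ and then $d\to0$ proves the first claim. The second follows from the first and Lemma \ref{lem:compact}.
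\end{proof}

We shall use a standard selection of points, in the spirit of the doubling lemma of \cite{PQS07}. Let $u$ be a solution, and let $y$ maximize $(R-|x-x_0|)^\theta u(x)$ over $\overline B_R(x_0)$. Put $\mu=u(y)^{-1/\theta}$ and $L=\frac12Ru(x_0)^{1/\theta}$. Then $\widetilde u=\mu^\theta u(y+\mu\,\cdot)$ is a solution, and
\begin{equation}\label{select}
\widetilde u(0)=1,\qquad\widetilde u\le2^\theta\ \text{ in }B_L,\qquad y+\mu B_L\subset B_R(x_0).
\end{equation}

\begin{lemma}\label{lem:closed}
Let $(\gamma_k,q_k)\to(\gamma,q)$ with $1<\gamma<n/\beta$ and $qs>1$, and let $u_k$ be a solution for $(\gamma_k,q_k)$. After translations and dilations, a subsequence of $u_k$ converges locally uniformly to a bounded solution for $(\gamma,q)$.
\end{lemma}

\begin{proof}
By \eqref{select} we may assume $u_k(0)=1$ and $u_k\le2^{\theta_k}$ in $B_k$. By Lemma \ref{lem:mass}, the functions $f_k=u_k^{q_k}$ satisfy $G_{f_k}(0,t)^{s_k}\lesssim t^{\sigma_k-\theta_k}$. Lemma \ref{lem:compact} yields a continuous limit $u=W(u^q)$ with $u(0)=1$ and $u\le2^\theta$. It is positive by \eqref{lower}.
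\end{proof}

\section{Existence of solutions for large exponents}

In this section we prove Theorem \ref{thm1}. Let $qs>1$ and $0<R\le\infty$. We call $(u,R)$ a \textbf{truncated solution} if $u$ is positive, continuous and RD in $\R^n$, and
\[
u=Wf\quad\text{with}\quad f=u^q\one_{B_R}\in L^1(\R^n).
\]

\begin{proposition}\label{prop:alt}
Let $qs>1$. If there is no truncated solution with $R<\infty$, then \eqref{main} has a bounded RD solution.
\end{proposition}

\begin{proof}
Fix $R\ge1$. Consider the closed convex set of non-negative RD functions $u\in C(\overline B_R)$ with $u(0)=1$. For such $u$ put $w=W(u^q\one_{B_R})$ and
\[
\mathcal Su=\begin{cases}w+1-w(0)&\text{if }w(0)\le1,\\ w/w(0)&\text{if }w(0)\ge1.\end{cases}
\]
By Lemma \ref{lem:compact}, $\mathcal S$ is a continuous compact map of this set into itself. It has a fixed point $u_R$ by Schauder's theorem. If $w(0)\ge1$ at this point, then a multiple of $w$ is a truncated solution, because $qs\ne1$. Hence
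\[
u_R=W(u_R^q\one_{B_R})+c_R\quad\text{in }B_R,\qquad c_R>0.
\]
Lemma \ref{lem:mass} gives $\int_{B_t}u_R^q\lesssim t^{n-\theta q}$ for $t\le R$. In particular $c_R\lesssim R^{-\theta}$. We now let $R\to\infty$ and apply Lemma \ref{lem:compact} with $\e=\min\{\theta,\sigma\}$. A subsequence converges to an RD solution with $u(0)=1$.
\end{proof}

The next lemma replaces the Pohozaev identity for general $\gamma$. For a radial function, $u(r)$ denotes its value on $\partial B_r$.

\begin{lemma}\label{lem:scale}
Let $qs>1$ and $0<a<n-\beta\gamma$, and let $(u,R)$ be a truncated solution. After a dilation we have $R\ge1$ and, with $M=\int_{B_1}f$,
\begin{equation}\label{normal}
u(x)\lesssim M^s|x|^{as-\sigma},\qquad u(1)\asymp M^s,\qquad u(1)^q\asymp M.
\end{equation}
Moreover, $q\le C$. All constants are independent of $(u,R)$ and $q$, and locally uniform in $\gamma$.
\end{lemma}

\begin{proof}
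The function $t^{-a}\int_{B_t}f$ tends to zero at $0$ and at $\infty$, and attains its maximum at some $t\le R$. By a dilation we may assume that this happens at $t=1$. Then
\[
\int_{B_t}f\le Mt^a\quad\text{for all }t>0,\qquad\text{hence}\qquad f(x)\lesssim M|x|^{a-n}.
\]
Splitting the integral $Wf(x)$ at $t=|x|/2$ gives the first bound in \eqref{normal}. The second then follows from \eqref{lower}. Comparing left derivatives at $t=1$ gives $u(1)^q\ge c_1M$, with $c_1=a/|\mathbb S^{n-1}|$. Therefore
\begin{equation}\label{flat}
c_1M\le u(1)^q\le u(1/2)^q\lesssim M.
\end{equation}

It remains to bound $q$. Let $e$ be a unit vector. For every $\rho,t>0$, the number
\[
D(\rho,t)=|B_\rho\cap B_t(e/2)|-|B_\rho\cap B_t(e)|
\]
is non-negative, and it is positive if $\rho+\frac12<t<\rho+1$. For $c_1M/2<l<c_1M$, the set $\{f>l\}$ is a ball whose radius lies in a fixed interval $[1,\Lambda]$. The layer cake formula gives
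\[
\int_{3/2}^{\Lambda+1}\big[G_f(e/2,t)-G_f(e,t)\big]dt
\ge\frac{c_1M}2\min_{1\le\rho\le\Lambda}\int_{3/2}^{\Lambda+1}D(\rho,t)\,dt\gtrsim M.
\]
For these $t$, both $G_f(e/2,t)$ and $G_f(e,t)$ are comparable to $M$. Hence
\[
u(1/2)-u(1)\gtrsim M^s\gtrsim u(1).
\]
Together with \eqref{flat}, this gives $(1+c)^q\le C$ for some $c>0$.
\end{proof}

For $\gamma\ge2$, one half of the Pohozaev identity survives.

\begin{lemma}[Pohozaev inequality]\label{lem:poh}
Let $\gamma\ge2$. If a truncated solution with $R<\infty$ exists, then $q+1<2n/\sigma$.
\end{lemma}

\begin{proof}
The function $G=G_f$ is locally Lipschitz, and positive on $\overline B_R\times(0,\infty)$. For almost every $(x,t)$,
\[
-x\cdot\nabla_xG=\int_{\partial B_t(x)}\frac{x\cdot(x-y)}tf(y)\,dS_y
=\frac t2\partial_tG+\frac1{2t}\int_{\partial B_t(x)}(|x|^2-|y|^2)f(y)\,dS_y.
\]
Multiply by $sf(x)G^{s-1}$ and integrate in $x$. After symmetrization, the last term becomes
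\[
\frac s{4t}\iint_{|x-y|=t}(|x|^2-|y|^2)\big[G(x,t)^{s-1}-G(y,t)^{s-1}\big]f(x)f(y)\,dS_y\,dx.
\]
This is non-negative, since $G(\cdot,t)$ is RD and $s\le1$. We next integrate against $t^{-\sigma-1}dt$. By Tonelli's theorem, $u$ is absolutely continuous in the radius on $[0,R]$, and its derivative can be computed under the integral sign. Since $\int_0^\infty\partial_t(G^s)t^{-\sigma}dt=\sigma u$, we obtain
\[
\frac\sigma2\int_{B_R}u^{q+1}\le-\int_{B_R}u^q\,x\cdot\nabla u
=\frac n{q+1}\int_{B_R}u^{q+1}-\frac R{q+1}\int_{\partial B_R}u^{q+1}.
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop:alt} and Lemma \ref{lem:scale}, a bounded RD solution exists for all large $q$. If $\gamma\ge2$ and $q\ge2n/\sigma-1$, then $qs>2-s\ge1$, and we can use Lemma \ref{lem:poh} instead. By Lemma \ref{lem:mass}, the infimum $q_*$ of the exponents admitting a solution satisfies $q_*\ge\qc>1/s$. Lemma \ref{lem:closed} gives a bounded solution for $q=q_*$. Hence $q_*>\qc$.
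\end{proof}

\section{Symmetry of integrable solutions}

For $\gamma\le2$, results like the following one are contained in \cite{CL11,Lei11}. We need it for all $q$ and on both sides of $\gamma=2$, so we give a proof. Its last step is the method of moving planes in integral form \cite{CLO06,CL11}.

\begin{proposition}\label{prop:sym}
Let $u$ be an integrable solution. Then, after a translation, $(u,\infty)$ is a truncated solution.
\end{proposition}

\begin{proof}
\emph{Step 1: $|x|^\theta u(x)\to0$ at infinity.} Otherwise $|x_k|^\theta u(x_k)\ge c>0$ with $|x_k|\to\infty$. Apply \eqref{select} in $B_{|x_k|/2}(x_k)$. The rescaled solutions equal $1$ at the origin and are bounded on a fixed ball. By Lemmas \ref{lem:mass} and \ref{lem:compact}, a subsequence converges uniformly near the origin. By scale invariance, the integrals of $u^{n/\theta}$ over $B_{|x_k|/2}(x_k)$ do not tend to zero. This is a contradiction.

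\emph{Step 2: decay.} Since $q>\qc$, we can choose $d>0$ with $n/q<\theta+d<\sigma$. For $L\ge1$ let
\[
w_L=\jx^{-\theta}\min\{\jx,L\}^{-d},\qquad g_L=\jx^{-\beta\gamma}w_L^{1/s},\qquad A_L=\sup\frac u{w_L}<\infty.
\]
As $\beta\gamma+(\theta+d)/s<n$, we have $G_{g_L}(x,t)\lesssim t^ng_L(\max\{|x|,t\})$. Hence $Wg_L\lesssim w_L$ uniformly in $L$. Given $\e>0$, Step 1 shows that $u^q\le\e A_L^{1/s}g_L$ outside a ball independent of $L$. Consequently
\[
u\le C_\e\jx^{-\sigma}+C\e^sA_Lw_L,
\]
with $C$ independent of $\e$ and $L$. For small $\e$ this bounds $A_L$ uniformly. Thus $f=u^q\lesssim\jx^{-(\theta+d)q}$, where $(\theta+d)q>n$.

\emph{Step 3: symmetry.} Let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$, and put
\[
u_\lambda(x)=u(x^\lambda),\quad f_\lambda=u_\lambda^q,\quad\Sigma_\lambda=\{x_1>\lambda\},\quad N_\lambda=\Sigma_\lambda\cap\{u_\lambda<u\}.
\]
For $x\in\Sigma_\lambda$, the set $B_t(x)\setminus B_t(x^\lambda)$ lies in $\Sigma_\lambda$, and
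\begin{equation}\label{reflect}
G_{f_\lambda}(x,t)-G_f(x,t)=\int_{B_t(x)\setminus B_t(x^\lambda)}(f_\lambda-f).
\end{equation}
Let $\ell=\sup_{\Sigma_\lambda}(1-u_\lambda/u)_+$ and $g=f\one_{N_\lambda}$. Then $G_f-G_{f_\lambda}\le\max\{q,1\}\ell G_g$ in $\Sigma_\lambda$. We use the elementary inequalities
\begin{equation}\label{elem}
\min\{s,1\}A^{s-1}\le\frac{A^s-B^s}{A-B}\le\max\{s,1\}A^{s-1},\qquad0\le B<A.
\end{equation}
They give, in $\Sigma_\lambda$,
\[
u-u_\lambda\le C\ell\int_0^\infty G_f^{s-1}G_g\,\frac{dt}{t^{\sigma+1}}\le C\ell\,u\Big(\frac{Wg}u\Big)^{\min\{1,1/s\}}.
\]
The last step uses $G_g\le G_f$ if $s\le1$, and H\"older's inequality if $s>1$. By Lemma \ref{lem:decay} and \eqref{lower}, $\sup(Wg/u)\to0$ as $\int g\to0$. Hence $N_\lambda$ is empty whenever $\int_{N_\lambda}f$ is small enough, and in particular for large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda$ for which $N_\mu=\emptyset$ for all $\mu\ge\lambda$. It is finite because $u$ vanishes at infinity. If $u_{\lambda_0}\not\equiv u$, then $u_{\lambda_0}>u$ in $\Sigma_{\lambda_0}$ by \eqref{reflect}. In that case $\int_{N_\lambda}f\to0$ as $\lambda\to\lambda_0$, which contradicts the definition of $\lambda_0$. So $u$ is symmetric about $\{x_1=\lambda_0\}$ and monotone on each side. The same holds in every direction, and all these hyperplanes contain the barycenter of the bounded set $\{u>u(0)/2\}$. Thus $u$ is RD about this point.
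\end{proof}

\section{Perturbation of the Riesz potential}

In the rest of the paper,
\[
\alpha=2\beta<n,\qquad\kappa=n-\alpha,\qquad p=\frac{n+\alpha}{n-\alpha},\qquad\eta=\frac\alpha{16p}.
\]
Then $W_2f=\kappa^{-1}|x|^{-\kappa}*f$. We use the following known result; see \cite{CLO06} and \cite[Theorems 1.1, 1.2 and 1.4]{Li04}.

\begin{theorem}[Chen--Li--Ou, Li]\label{thm:CLO}
Let $\gamma=2$. If $0<q<p$, then \eqref{main} has no solution. If $q=p$, every positive $u\in L^{p+1}_{\rm loc}(\R^n)$ satisfying \eqref{main} is, up to a translation and a dilation, equal to $U=c_0\jx^{-\kappa}$, where $c_0=c_0(n,\alpha)>0$.
\end{theorem}

\subsection{The linearized equation}
Put $F=U^p$, $E=\int U^{p+1}$, and
\[
Z_0=\frac\kappa2U+x\cdot\nabla U=\frac\kappa2\,\frac{1-|x|^2}{1+|x|^2}\,U,\qquad Z_j=\partial_jU\quad(1\le j\le n).
\]
Fix a radial function $0\le\zeta\in C_0^\infty(\R^n\setminus\{0\})$, not identically zero, and let $\psi_j=\zeta Z_j$. The matrix $(\int Z_i\psi_j)_{0\le i,j\le n}$ is diagonal and invertible. We work in the space
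\[
X=L^1\big(\R^n,\jx^{-n-\alpha/2}dx\big),
\]
on which we have the continuous functional
\[
\LL(e)=p\int U^{p-1}Z_0\,e=\int\Big(\frac{n+\alpha}2F+x\cdot\nabla F\Big)e.
\]
Dilation invariance gives $Z_0=W_2(pU^{p-1}Z_0)$, hence $\LL(W_2g)=\int Z_0g$ whenever $\jx^{-\kappa}g\in L^1$. We also have $(p+1)FZ_0=\operatorname{div}(xU^{p+1})$. It follows that
\begin{equation}\label{signs}
\begin{gathered}
\LL(1)=-\frac\kappa2\int F<0,\qquad\LL(|x|^{-\kappa})=\kappa Z_0(0)>0,\\
\int FZ_0=0,\qquad b:=\int FZ_0\log U=\frac{nE}{(p+1)^2}=\frac{\kappa^2E}{4n}>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nondeg}
Let $z,e\in X$ and $\tau\in\R$ satisfy
\begin{equation}\label{linear}
z=W_2\big(pU^{p-1}z+\tau F\log U\big)+e.
\end{equation}
Then $b\tau=-\LL(e)$. If $e=0$ and $\int z\psi_j=0$ for $0\le j\le n$, then $\tau=0$ and $z=0$.
\end{lemma}

\begin{proof}
The first claim follows by applying $\LL$ to \eqref{linear}. The second is the classical non-degeneracy of $U$. Indeed, let $e=0$, so that $\tau=0$. By stereographic projection, $\phi=z/U$ belongs to $L^1(\mathbb S^n)$ and satisfies $\phi=p\mathcal K\phi$. Here $\mathcal K$ is the operator with kernel $c|\xi-\xi'|^{-\kappa}$, normalized by $\mathcal K1=1$. On spherical harmonics of degree $l$, its eigenvalue is
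\[
\prod_{i=0}^{l-1}\frac{i+\kappa/2}{i+n-\kappa/2};
\]
see \cite{Bec93}. This equals $1/p$ only for $l=1$. So $z$ is a linear combination of the $Z_j$, and $z=0$.
\end{proof}

\subsection{Comparison of two approximate solutions}
Let $\overline{\R}{}^n=\R^n\cup\{\infty\}$. Define $K:\overline{\R}{}^n\to X$ by
\[
K(y)=\kappa^{-1}\jy^\kappa|\cdot-y|^{-\kappa},\qquad K(\infty)=\kappa^{-1}.
\]
Along a sequence $\gamma_k\to2$ we write $\|g\|_k=\int\jy^{-\sigma_k}|g(y)|\,dy$.

\begin{lemma}\label{lem:lin}
Let $\gamma_k\to2$. Let $f_k,g_k\ge0$ be bounded in $L^1$, with $g_k\gtrsim\jx^{-3n}$. Assume that $\e_k>0$, that $\|f_k-g_k\|_k\lesssim\e_k$, and that the measures $\e_k^{-1}\jy^{-\sigma_k}(f_k-g_k)\,dy$ converge weakly on $\overline{\R}{}^n$ to $\omega$. Then
\[
\frac{W_kf_k-W_kg_k}{\e_k}\to\int K(y)\,d\omega(y)\quad\text{in }X.
\]
\end{lemma}

\begin{proof}
Write $G_{f_k}^{s_k}-G_{g_k}^{s_k}=\Lambda_k(x,t)(G_{f_k}-G_{g_k})$, with $\Lambda_k=1$ where $G_{f_k}=G_{g_k}$. We have
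\[
\min\{t,1\}^n\jx^{-3n}\lesssim\max\{G_{f_k},G_{g_k}\}\lesssim1.
\]
Since $s_k\to1$, \eqref{elem} gives $|\Lambda_k-1|\le o(1)\jx^\eta(1+t^{-\eta})$, uniformly in $(x,t)$. By Fubini's theorem, $W_kf_k-W_kg_k$ differs from $\sigma_k^{-1}|x|^{-\sigma_k}*(f_k-g_k)$ by at most
\[
o(1)\jx^\eta\int\frac{1+|x-y|^{-\eta}}{|x-y|^{\sigma_k}}\,|f_k-g_k|(y)\,dy.
\]
This error is $o(\e_k)$ in $X$, because
\[
\int\jx^{\eta-n-\alpha/2}\,\frac{1+|x-y|^{-\eta}}{|x-y|^{\sigma_k}}\,dx\lesssim\jy^{-\sigma_k}.
\]
Indeed, the bound is clear on $\{|x-y|\ge\jy/2\}$, and the complement contributes $O(\jy^{-\sigma_k-\alpha/4})$.

Finally, $\sigma_k^{-1}\langle y_k\rangle^{\sigma_k}|\cdot-y_k|^{-\sigma_k}\to K(y)$ in $X$ whenever $y_k\to y$ in $\overline{\R}{}^n$. For finite $y$ this follows from $\kappa<n$. For $y=\infty$ it follows from the same splitting and dominated convergence. Thus $K$ is continuous, and these kernels converge to $K$ uniformly. The lemma follows.
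\end{proof}

The next proposition is the main tool for Theorems \ref{thm2} and \ref{thm3}. Given a constant $A\ge2c_0$, we put
\[
\Theta=A\jx^{-\kappa+\eta}.
\]
For $q$ near $p$, we have $\Theta^q\lesssim\jx^{-n-3\alpha/4}$ and $\Theta^{q-1}\lesssim\jx^{-7\alpha/4}$.

\begin{proposition}[comparison of exponents]\label{prop:key}
Let $\gamma_k\to2$ and $q_k,\bar q_k\to p$. Let $v_k,V_k\to U$ almost everywhere, with
\[
0\le v_k\le\Theta,\qquad\jx^{-\kappa-\eta}\lesssim V_k\le\Theta,\qquad\int(v_k-V_k)\psi_j=0\quad(0\le j\le n).
\]
Put $e_k=\big[v_k-W_k(v_k^{q_k})\big]-\big[V_k-W_k(V_k^{\bar q_k})\big]$.
\begin{itemize}
\item[(a)] If $e_k=0$ for all $k$, then $q_k=\bar q_k$ and $v_k=V_k$ for large $k$.
\item[(b)] If $\e_k>0$ and $e_k/\e_k\to e$ in $X$, then $(q_k-\bar q_k)/\e_k\to-\LL(e)/b$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), set $\e_k=0$ and $e=0$. Let
\[
z_k=v_k-V_k,\qquad d_k=\|z_k\|_X+|q_k-\bar q_k|+\e_k,
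\]
and consider any subsequence along which $d_k>0$. By the mean value theorem,
\begin{equation}\label{mvt}
v_k^{q_k}-V_k^{\bar q_k}=a_kz_k+(q_k-\bar q_k)\widetilde a_k,
\end{equation}
where $a_k\to pU^{p-1}$ and $\widetilde a_k\to F\log U$ almost everywhere, and
\[
\jx^{-\sigma_k}|a_k|+|\widetilde a_k|\lesssim\jx^{-n-\alpha/2}.
\]
Hence $\|v_k^{q_k}-V_k^{\bar q_k}\|_k\lesssim d_k$. Along a further subsequence, Lemma \ref{lem:lin} applies with $d_k$ in place of $\e_k$ and with some measure $\omega$. We may also assume that $(q_k-\bar q_k)/d_k\to\tau$ and $\e_k/d_k\to\vartheta$. Since
\[
z_k=W_k(v_k^{q_k})-W_k(V_k^{\bar q_k})+e_k,
\]
we find that $z_k/d_k$ converges in $X$ to $z=\int K\,d\omega+\vartheta e$. In particular,
\[
\|z\|_X+|\tau|+\vartheta=1,\qquad\int z\psi_j=0\quad(0\le j\le n).
\]
By \eqref{mvt} and dominated convergence, $\omega=\jy^{-\kappa}(pU^{p-1}z+\tau F\log U)\,dy$. So $z$ satisfies \eqref{linear} with $\vartheta e$ in place of $e$. Lemma \ref{lem:nondeg} excludes $\vartheta=0$. This proves (a). It also gives $\tau/\vartheta=-\LL(e)/b$, which proves (b).
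\end{proof}

\subsection{A reference solution}

\begin{proposition}\label{prop:ref}
For $\gamma$ near $2$, there are an exponent $\widehat q(\gamma)$ and a radial solution $U_\gamma$ to \eqref{main} with $q=\widehat q(\gamma)$, such that $\int(U_\gamma-U)\psi_j=0$ for $0\le j\le n$. We have $U_2=U$ and $\widehat q(2)=p$. As $\gamma\to2$,
\[
\widehat q(\gamma)\to p,\qquad\jx^\sigma U_\gamma\to c_0\quad\text{uniformly in }\R^n.
\]
\end{proposition}

\begin{proof}
Let $Y$ be the space of radial functions in $C(\overline{\R}{}^n)$. For $(\phi,q)\in Y\times\R$ near $(0,p)$, put $u=c_0\jx^{-\sigma}e^\phi$ and
\[
\mathcal F_\gamma(\phi,q)=\Big(\log\big[c_0^{-1}\jx^\sigma W_\gamma(u^q)\big],\ q+\int(u-U)\psi_0\Big).
\]
By \eqref{lower} and Lemmas \ref{lem:compact} and \ref{lem:decay}, this is a continuous compact map from a neighborhood of $(\gamma,\phi,q)=(2,0,p)$ into $Y\times\R$. Its fixed points give radial solutions satisfying the condition for $j=0$. The other conditions hold by symmetry.

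The map $\mathcal F_2$ fixes $(0,p)$. It is differentiable there, because $W_2$ is linear and $W_2(\jx^{-n-\alpha/2})\lesssim U$. Its derivative is
\[
(\phi,\tau)\mapsto\Big(U^{-1}W_2(pF\phi+\tau F\log U),\ \tau+\int U\phi\,\psi_0\Big).
\]
By Lemma \ref{lem:nondeg}, $1$ is not an eigenvalue of this operator. Hence $(0,p)$ is an isolated fixed point, of Leray--Schauder index $\pm1$. By homotopy invariance, each small ball around $(0,p)$ contains a fixed point of $\mathcal F_\gamma$ when $\gamma$ is close enough to $2$. We choose a fixed point nearest to $(0,p)$.
\end{proof}

\section{The sharp threshold}

We now prove Theorem \ref{thm2} by showing that $\widehat q(\gamma)$ separates non-existence from existence. Both directions use the same preparation.

Suppose that $\gamma_k\to2$ and $q_k\to p$, and that $u_k$ are solutions, or truncated solutions with $R_k\to\infty$, converging to $U$ locally uniformly in $\R^n\setminus\{0\}$. The maps
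\[
(\lambda,\xi)\mapsto\Big(\int\big[\lambda^{\theta_k}u_k(\lambda x+\xi)-U(x)\big]\psi_j(x)\,dx\Big)_{0\le j\le n}
\]
converge uniformly near $(1,0)$ to a smooth map having a non-degenerate zero at $(1,0)$. By the Brouwer degree, after translations and dilations tending to the identity we may assume
\begin{equation}\label{orth}
\int(u_k-U)\psi_j=0\qquad(0\le j\le n).
\end{equation}
If the $u_k$ are radial, dilations suffice. Put
\begin{equation}\label{cap}
v_k=\min\{u_k,\Theta\},\qquad g_k=v_k^{q_k},\qquad e_k=v_k-W_kg_k.
\end{equation}
Since $U\le\Theta/2$, we have $v_k=u_k$ on the support of $\zeta$ for large $k$. By \eqref{lower}, $g_k\gtrsim\jx^{-3n}$. Moreover $g_k\to F$ in $L^1$, so Lemma \ref{lem:decay} gives
\begin{equation}\label{below}
W_kg_k\le2c_0\jx^{-\sigma_k}\le\Theta\quad\text{for large }k.
\end{equation}
Thus Proposition \ref{prop:key} applies with $V_k=U_{\gamma_k}$, $\bar q_k=\widehat q(\gamma_k)$, and $e_k$ as in \eqref{cap}.

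\subsection{Liouville result and uniqueness}

\begin{proposition}\label{prop:liouville}
Let $\gamma$ be near $2$, and let $u$ be a solution with $q\le\widehat q(\gamma)$. Then $q=\widehat q(\gamma)$, and $u=U_\gamma$ up to a translation and a dilation.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $(\gamma_k,q_k,u_k)$ with $\gamma_k\to2$. By Lemma \ref{lem:mass} we may assume $q_k\to q\in[n/\kappa,p]$. By Lemma \ref{lem:closed} and Theorem \ref{thm:CLO}, $q=p$, and we may assume that $u_k\to U$ locally uniformly in $\R^n$. We arrange \eqref{orth}, and use \eqref{cap} with $A=2c_0$.

The function $\nu_k=u_k^{q_k}-g_k$ is non-negative, and vanishes on any fixed ball for large $k$. If $\nu_k\equiv0$ along a subsequence, then Proposition \ref{prop:key}(a) gives a contradiction. So we may assume $\nu_k\not\equiv0$. Its mass may be infinite, and we split it as follows:
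\begin{gather*}
\rho_k=\sup\Big\{\rho:\int_{B_\rho}\nu_k\le1\Big\}\in(0,\infty],\qquad f_k=g_k+\nu_k\one_{B_{\rho_k}},\\
h_k=W_kf_k-W_kg_k\ge0,\qquad H_k=u_k-W_kf_k\ge0,\\
\e_k=\|f_k-g_k\|_k+H_k(0)>0.
\end{gather*}
Note that $\rho_k\to\infty$. Along a subsequence, $H_k(0)/\e_k\to B\in[0,1]$. Lemma \ref{lem:lin} applies with $\omega=(1-B)\delta_\infty$, and gives
\begin{equation}\label{hk}
h_k/\e_k\to(1-B)/\kappa\quad\text{in }X.
\end{equation}
We claim that
\begin{equation}\label{Hk}
H_k/\e_k\to B\quad\text{locally uniformly},\qquad\min\{H_k,\Theta\}\lesssim\e_k\jx^{2\eta}.
\end{equation}
If $\rho_k=\infty$, then $H_k=0$. Otherwise $\int_{B_{\rho_k}}\nu_k=1$, so $\e_k\gtrsim\rho_k^{-\sigma_k}$. For $|x|\le\rho_k/2$ we have
\[
H_k=T_{\rho_k/2}(u_k^{q_k})-T_{\rho_k/2}f_k.
\]
At the origin, the second tail is $O(\rho_k^{-\sigma_k})$, so both tails are $O(\e_k)$. By \eqref{shift},
\[
|H_k(x)-H_k(0)|\lesssim\e_k|x|/\rho_k\quad\text{for }|x|\le\rho_k/2.
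\]
For $|x|>\rho_k/2$ we have $\Theta\lesssim\rho_k^{-\sigma_k}\jx^{2\eta}$. This proves \eqref{Hk}.

On any fixed ball, $e_k=h_k+H_k$ for large $k$. By \eqref{below}, we have $0\le e_k\le h_k+\min\{H_k,\Theta\}$ everywhere. Since $\jx^{2\eta}\in X$, it follows from \eqref{hk} and \eqref{Hk} that $e_k/\e_k$ converges in $X$ to the positive constant $B+(1-B)/\kappa$. As $\LL(1)<0$, Proposition \ref{prop:key}(b) gives $q_k>\widehat q(\gamma_k)$ for large $k$. This is a contradiction.
\end{proof}

\subsection{Non-existence of truncated solutions}
A limit of truncated solutions might be singular at the origin. The following lemma excludes this possibility. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:limit}
Let $q\ge p$, $\theta=\alpha/(q-1)$ and $0<R\le\infty$. Let $u$ be positive, continuous and radial in $\R^n\setminus\{0\}$, and satisfy $u=W_2(u^q\one_{B_R})$ there. Assume that $u\lesssim|x|^{-\theta}$ in $B_1$ and $u\lesssim|x|^{-\kappa+\eta}$ outside $B_1$. Then $q=p$, $R=\infty$, and $u$ is a dilation of $U$.
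\end{lemma}

\begin{proposition}\label{prop:trunc}
Let $\gamma$ be near $2$, and let $(u,R)$ be a truncated solution with $q\ge\widehat q(\gamma)$. Then $R=\infty$ and $q=\widehat q(\gamma)$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $(\gamma_k,q_k,u_k,R_k)$ with $\gamma_k\to2$. Normalize them by Lemma \ref{lem:scale} with $a=\eta/2$. By that lemma we may assume $q_k\to q\in[p,\infty)$ and $R_k\to R\in[1,\infty]$. The last two relations in \eqref{normal} give $M_k\asymp1$ and $u_k(1)\asymp1$. By Lemma \ref{lem:mass}, monotonicity and \eqref{normal},
\[
u_k\lesssim|x|^{-\theta_k}\quad\text{in }B_1,\qquad u_k\lesssim|x|^{-\kappa+\eta}\quad\text{outside }B_1.
\]
Since $\lim\theta_kq_k\le\alpha+\kappa/2<n$, the functions $f_k=u_k^{q_k}\one_{B_{R_k}}$ have a common integrable majorant. By Lemma \ref{lem:compact}, a subsequence of $u_k$ converges locally uniformly in $\R^n\setminus\{0\}$ to a function as in Lemma \ref{lem:limit}. Hence $q=p$ and $R_k\to\infty$. After dilations by factors bounded above and below, we have $u_k\to U$ and \eqref{orth}.

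Choose $A\ge2c_0$ so that $u_k\le\Theta$ outside $B_1$, and use \eqref{cap}. The sets $\Omega_k=\{u_k>\Theta\}$ shrink to the origin. The difference $f_k-g_k$ is positive in $\Omega_k$, negative outside $B_{R_k}$, and zero elsewhere. Let $\e_k=\|f_k-g_k\|_k$. If $\e_k=0$ along a subsequence, then $R_k=\infty$ and $e_k=0$, and Proposition \ref{prop:key}(a) gives a contradiction.

So we may assume $\e_k>0$. Along a subsequence, Lemma \ref{lem:lin} applies with $\omega=B\delta_0-(1-B)\delta_\infty$ for some $B\in[0,1]$. Thus $h_k=u_k-W_kg_k$ satisfies
\[
h_k/\e_k\to e:=\kappa^{-1}\big[B|x|^{-\kappa}-(1-B)\big]\quad\text{in }X.
\]
By \eqref{below}, we have $0\le h_k-e_k\le|h_k|\one_{\Omega_k}$. Hence $e_k/\e_k\to e$ in $X$ as well. By \eqref{signs}, $\LL(e)>0$. Proposition \ref{prop:key}(b) gives $q_k<\widehat q(\gamma_k)$ for large $k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
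Propositions \ref{prop:ref} and \ref{prop:liouville} show that $q_*=\widehat q(\gamma)$, and give the uniqueness in (b). By Propositions \ref{prop:alt} and \ref{prop:trunc}, an RD solution exists for every $q\ge q_*$. This proves (a) and the monotonicity in (b). The behavior at infinity follows from Lemma \ref{lem:decay}.

Since $q_*>\qc$, we have $\sigma>\theta$, so $U_\gamma$ is integrable. Conversely, if an integrable solution exists, then $q\ge q_*$, and Propositions \ref{prop:sym} and \ref{prop:trunc} give $q=q_*$.
\end{proof}

\section{Position of the critical exponent}

This section contains the proof of Theorem \ref{thm3}. Put
\[
m(x,t)=t^{-\kappa}G_F(x,t),\qquad\Pi(x,t)=\frac{m(x,t)}{U(x)},\qquad h(x)=\int_0^\infty\Pi\log\Pi\,\frac{dt}t.
\]
Since $U=W_2F$, the measure $\Pi(x,t)\,dt/t$ is a probability measure, and $-h(x)$ is its entropy.

\begin{lemma}[monotonicity of the entropy]\label{lem:entropy}
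The radial function $h$ is strictly increasing in $|x|$.
\end{lemma}

\begin{proof}
In the half-space $\{(x,\lambda):\lambda>0\}$, consider the hyperbolic Laplacian and its Poisson kernel,
\[
\Delta_{\mathbb H}=\lambda^2(\Delta_x+\partial_\lambda^2)-(n-1)\lambda\partial_\lambda,\qquad\mathcal P=\frac\lambda{\lambda^2+|x|^2}.
\]
We have $\Delta_{\mathbb H}\mathcal P^a=a(a-n)\mathcal P^a$. The exponents $a=\kappa/2$ and $a=(n+\alpha)/2$ give the same eigenvalue, and $\Delta_{\mathbb H}$ commutes with translations in $x$. Hence, for each $t>0$, the functions
\[
\mathcal U=c_0\mathcal P^{\kappa/2},\qquad\mathcal M_t=c_0^p\,t^{-\kappa}\int_{B_t}\mathcal P(x+y,\lambda)^{(n+\alpha)/2}dy
\]
are eigenfunctions with the same eigenvalue. Their quotient
\[
\pi_t=\mathcal M_t/\mathcal U=\Pi(x/\lambda,t/\lambda)
\]
therefore solves $\mathcal A\pi_t=0$. Here $\mathcal A=\Delta_{\mathbb H}+2\lambda^2\nabla\log\mathcal U\cdot\nabla$, and $\nabla$ is the gradient in $(x,\lambda)$.

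Locally uniformly in $(x,\lambda)$, we have $\pi_t\asymp\min\{t^\alpha,t^{-\kappa}\}$, and the derivatives of $\pi_t$ of order at most two are $O(\pi_t)$. So we can differentiate the identity $h(x/\lambda)=\int_0^\infty\pi_t\log\pi_t\,dt/t$, and obtain
\[
\mathcal A\big[h(x/\lambda)\big]=\lambda^2\int_0^\infty\frac{|\nabla\pi_t|^2}{\pi_t}\,\frac{dt}t>0.
\]
The inequality is strict because $(x,\lambda)\cdot\nabla\pi_t=-t\partial_t\pi_t$, and $\pi_t$ is not constant in $t$. Thus $h$ has no local maximum in $\R^n$. If $h(r_1)\ge h(r_2)$ for some $r_1<r_2$, then the maximum of $h$ over $\overline B_{r_2}$ would be attained at an interior point. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: the derivative.} We have
\[
W_\gamma F=\int_0^\infty\big(t^{\beta(\gamma-2)}m\big)^s\,\frac{dt}t,\qquad m\lesssim\min\{t^\alpha,t^{-\kappa}\}.
\]
Hence the quotients $(W_\gamma F-U)/(\gamma-2)$ are uniformly bounded. As $\gamma\to2$, they converge pointwise, and so in $X$, to
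\[
e=\beta\int_0^\infty m\log t\,\frac{dt}t-\int_0^\infty m\log m\,\frac{dt}t.
\]
Let $\gamma_k\to2$ from one side. We apply Proposition \ref{prop:key}(b) with $v_k=U_{\gamma_k}$, $q_k=q_*(\gamma_k)$, $V_k=U$, $\bar q_k=p$ and $\e_k=|\gamma_k-2|$. Here $e_k=W_kF-U$. It follows that $q_*'(2)$ exists, and
\begin{equation}\label{deriv}
b\,q_*'(2)=-\LL(e).
\end{equation}

\emph{Step 2: a scaling identity.} In this step $(s,\sigma)$ are independent parameters near $(1,\kappa)$, and $WF=\int_0^\infty G_F^s\,t^{-\sigma-1}dt$. Write $-x\cdot\nabla F=\varphi F$, where
\[
\varphi(x)=(n+\alpha)\frac{|x|^2}{1+|x|^2}
\]
is bounded and strictly increasing in $|x|$. Put
\[
J=\int F\,WF,\qquad P=\int\varphi F\,WF,\qquad Q=\iint F\,G_F^{s-1}G_{\varphi F}\,\frac{dt}{t^{\sigma+1}}\,dx.
\]
Replacing $F$ by $F(\lambda\,\cdot)$ multiplies $J$ by $\lambda^{\sigma-n(s+1)}$. Differentiation at $\lambda=1$ gives $P+sQ=\big(n(s+1)-\sigma\big)J$. Therefore
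\begin{equation}\label{identity}
\LL(WF)=\frac{n+\alpha}2J-P=\Big(\frac\sigma{s+1}-\frac\kappa2\Big)J+\frac s{s+1}(Q-P).
\end{equation}
By symmetrization,
\[
Q-P=\frac12\iiint_{|x-y|<t}F(x)F(y)\big[\varphi(y)-\varphi(x)\big]\big[G_F(x,t)^{s-1}-G_F(y,t)^{s-1}\big]\frac{dx\,dy\,dt}{t^{\sigma+1}}.
\]
The function $G_F(\cdot,t)$ is strictly decreasing in the radius, so the integrand has the sign of $s-1$. Thus $Q=P$ if $s=1$, and Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{(s,\sigma)\to(1,\kappa),\ s\ne1}\frac{Q-P}{s-1}>0.
\end{equation}
Note also that $J\to E$ as $(s,\sigma)\to(1,\kappa)$.

\emph{Step 3: comparison with $\qs$.} For the parameters of $W_\gamma$,
\[
\frac\sigma{s+1}-\frac\kappa2=\frac n{\qs(\gamma)+1}-\frac n{p+1},\qquad s-1=-\frac{\gamma-2}{\gamma-1}.
\]
Divide \eqref{identity} by $\gamma-2$ and let $\gamma\to2$. By \eqref{signs} and \eqref{fatou}, we get $\LL(e)<-b\,\qs'(2)$. In view of \eqref{deriv}, this means $q_*'(2)>\qs'(2)$.

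\emph{Step 4: comparison with $\qh$.} Take $s=1$ in \eqref{identity}, and differentiate in $\sigma$ at $\sigma=\kappa$. This gives
\[
\LL\Big(\int_0^\infty m\log t\,\frac{dt}t\Big)=-\frac E2=-\frac{2n}{\kappa^2}\,b.
\]
Moreover, $\int_0^\infty m\log m\,dt/t=U\log U+Uh$ and $\LL(U\log U)=pb$. Since $\qh'(2)=p+2n\beta/\kappa^2$, the formula \eqref{deriv} becomes
\[
q_*'(2)=\qh'(2)+\frac pb\int FZ_0h=\qh'(2)+\frac pb\int FZ_0\big[h-h(1)\big].
\]
The function $Z_0$ has the sign of $1-|x|$. By Lemma \ref{lem:entropy}, the last integral is negative.
\end{proof}

\section{Concluding remarks and open questions}

For $\gamma\ne2$ near $2$, the results above show that
\begin{itemize}
\item a solution to \eqref{main} exists \textbf{if and only if} $q\ge q_*$;
\item an integrable solution exists \textbf{if and only if} $q=q_*$;
\item $q_*$ lies strictly between $\qh$ and $\qs$.
\end{itemize}
A critical exponent which is not given by scaling also occurs for radial solutions to Pucci's equations; see Felmer and Quaas \cite{FQ03}. Some local regularity is needed in these statements, since a multiple of $|x|^{-\theta}$ satisfies \eqref{main} away from the origin for every $q>\qc$.

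For general $\gamma$, Theorem \ref{thm1} leaves the range $q_*<q<q_1$ undecided.

\smallskip
\noindent\textbf{Question 1}: Does Theorem \ref{thm2} hold for every $\gamma\in(1,n/\beta)$?

\smallskip
For $\gamma>2$, Theorem \ref{thm1} gives $q_*\le\qh+\gamma-2$, which is weaker than what Theorem \ref{thm3} suggests.

\smallskip
\noindent\textbf{Question 2}: Does $q_*$ lie strictly between $\qh$ and $\qs$ for every $\gamma\ne2$?

\smallskip
Finally, our results concern \eqref{system} only when $r=q$ and $v=u$.

\smallskip
\noindent\textbf{Question 3}: Which curve replaces \eqref{curve} for the system \eqref{system}?

\appendix

\section{Proof of Lemma \ref{lem:limit}}\label{app}

Put $w(\tau)=e^{\kappa\tau/2}u(e^\tau)$. The equation becomes $w=k*\phi$ on $\R$, where
\[
\phi=\chi w^q,\qquad\chi(\tau)=e^{-\kappa(q-p)\tau/2}\one_{\{\tau<\log R\}},\qquad
k(\tau)=\frac1\kappa\int_{\mathbb S^{n-1}}\frac{d\xi}{(2\cosh\tau-2\xi_1)^{\kappa/2}}.
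\]
The kernel $k$ is even, integrable, and strictly decreasing on $(0,\infty)$, and $\chi$ is non-increasing. Since $\theta\le\kappa/2<\kappa-\eta$, the function $w$ is bounded and decays exponentially at $+\infty$. The function
\[
c=q\chi w^{q-1}=q|x|^\alpha u^{q-1}\one_{B_R}
\]
is also bounded, and tends to zero at $+\infty$.

We move planes. Write $w_\lambda(\tau)=w(2\lambda-\tau)$, define $\phi_\lambda$ likewise, and let $N_\lambda=\{\tau>\lambda:w>w_\lambda\}$. For $\tau>\lambda$,
\begin{equation}\label{mp}
(w-w_\lambda)(\tau)=\int_\lambda^\infty\big[k(\tau-t)-k(\tau+t-2\lambda)\big](\phi-\phi_\lambda)(t)\,dt.
\end{equation}
The bracket is positive, and $\phi-\phi_\lambda\le c\,(w-w_\lambda)_+$ on $(\lambda,\infty)$. Taking suprema, we see that $N_\lambda$ is empty whenever $\|k*(c\one_{N_\lambda})\|_\infty<1$. This holds for large $\lambda$. Let $\lambda_0\ge-\infty$ be the infimum of those $\lambda$ for which $N_\mu=\emptyset$ for all $\mu\ge\lambda$.

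\smallskip
\noindent\emph{Case 1: $\lambda_0>-\infty$.} Then $\phi\le\phi_{\lambda_0}$ on $(\lambda_0,\infty)$. Unless equality holds almost everywhere, \eqref{mp} gives $w<w_{\lambda_0}$ there. In that case $\one_{N_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$, so $\|k*(c\one_{N_\lambda})\|_\infty\to0$. This contradicts the definition of $\lambda_0$. Hence $\phi$ and $w$ are symmetric about $\lambda_0$, and so is $\chi$. This forces $q=p$ and $R=\infty$. Moreover, $w$ decays exponentially at both ends, so $u\in L^{p+1}(\R^n)$. Theorem \ref{thm:CLO} gives the conclusion.

\smallskip
\noindent\emph{Case 2: $\lambda_0=-\infty$.} Then $w$ is non-increasing, and has a limit $w_->0$ at $-\infty$. Since $w\lesssim e^{(\kappa/2-\theta)\tau}$ for $\tau<0$, we must have $q=p$. Hence $\phi$ is non-increasing, $\phi(-\infty)=w_-^p$, and $w_-=\|k\|_{L^1}w_-^p$. Consider the positive measure $\nu=-d\phi$, and let $k_1(\tau)=\int_{-\infty}^\tau k$. As $k_1(\tau)+k_1(-\tau)=\|k\|_{L^1}$, we have
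\[
\int w\,d\nu=\iint k_1(t-\tau)\,d\nu(t)\,d\nu(\tau)=\frac12\|k\|_{L^1}w_-^{2p}=\frac12w_-^{p+1}.
\]
On the other hand, let $w_R=w(\log R)$, with $w_R=0$ if $R=\infty$. Direct integration gives
\[
\int w\,d\nu=\frac p{p+1}\big(w_-^{p+1}-w_R^{p+1}\big)+w_R^{p+1}\ge\frac p{p+1}w_-^{p+1}.
\]
Since $p>1$, this case cannot occur. \qed

\end{document}
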